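\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\wti}{\widetilde}
\newcommand{\dott}{\,\cdot\,}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\let\geq\geqslant
\let\leq\leqslant

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A Short Proof of Two Counting Function Bounds]{A Short Proof of the
Eigenvalue Counting Bounds for Krein--von Neumann and Friedrichs Extensions}
\author{Claude}
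\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\Omega\subset\bbR^n$ be open, nonempty, and bounded, and let $S$ be the
minimal operator in $L^2(\Omega)$ generated by the $m$th power of a
second-order elliptic differential expression with variable coefficients.
Ashbaugh, Gesztesy, Laptev, Mitrea, and Sukhtaiev proved that the number of
eigenvalues in $(0,\lambda)$ of its Krein--von Neumann extension $S_K$ obeys
$$
N(\lambda;S_K)\leq C v_n(2\pi)^{-n}
\bigg(1+\frac{2m}{2m+n}\bigg)^{n/(2m)}\lambda^{n/(2m)},\quad\lambda>0,
$$
where $v_n$ is the volume of the unit ball and $C$ comes from an eigenfunction
expansion on $\bbR^n$. We give a short proof of this bound and of its
counterpart for the Friedrichs extension, with the same hypotheses and
constants. The proof applies Bessel's inequality to a subspace read off from
von Neumann's formula for $\dom(S_K)$. It needs no auxiliary eigenvalue problem,
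elliptic regularity, compact embedding, or minimization. A small variation
shows that the constant above can be lowered for all $m$ and $n$.
\end{abstract}

\maketitle

{\scriptsize\tableofcontents}

\section{Introduction}\label{s1}

Let $S$ be a densely defined, closed, nonnegative operator in a complex Hilbert
space. By a theorem of M.~Krein \cite{Kr47}, the nonnegative self-adjoint
extensions of $S$, ordered by their quadratic forms, have a largest element, the
Friedrichs extension $S_F$, and a smallest element, the Krein--von Neumann
extension $S_K$. The kernel of $S_K$ is often infinite-dimensional, so one
leaves it out when counting eigenvalues. In terms of spectral projections, we set
\begin{equation}\label{1.1}
\begin{split}
N(\lambda;S_K)&:=\dim\ran E_{S_K}((0,\lambda)),\\
N(\lambda;S_F)&:=\dim\ran E_{S_F}([0,\lambda)),\quad\lambda>0.
\end{split}
\end{equation}
If one of these numbers is finite, then the spectrum in the corresponding
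interval consists of exactly that many eigenvalues, counted with multiplicity.

In this note $S$ will be the closure of the operator in $L^2(\Omega)$ that acts
on $W_0^{2m,2}(\Omega)$ as
\begin{equation}\label{1.2}
\tau_{2m}:=\tau_2^{\,m},\quad
\tau_2:=\sum_{j,k=1}^n(-i\partial_j-b_j)a_{j,k}(-i\partial_k-b_k)+q,
\end{equation}
where $\Omega\subset\bbR^n$ is a bounded open set with arbitrary boundary.
Suppose that $\tau_2$ is diagonalized in $L^2(\bbR^n)$ by distorted plane waves
$\phi(\dott,\xi)$ (see Hypothesis \ref{h3.1}), and put
\begin{equation}\label{1.3}
M:=(2\pi)^{-n}\sup_{\xi\in\bbR^n}\|\phi(\dott,\xi)\|^2_{L^2(\Omega)}.
\end{equation}
The principal results of Ashbaugh, Gesztesy, Laptev, Mitrea, and Sukhtaiev
\cite[Theorems 4.3 and 4.4]{AGLMS17} state that for all $\lambda>0$,
\begin{align}
N(\lambda;S_K)&\leq Mv_n\bigg(1+\frac{2m}{2m+n}\bigg)^{n/(2m)}\lambda^{n/(2m)},
\label{1.4}\\
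N(\lambda;S_F)&\leq Mv_n\bigg(1+\frac{2m}{n}\bigg)^{n/(2m)}\lambda^{n/(2m)}.
\label{1.5}
\end{align}
For $\tau_2=-\Delta$ one has $M=(2\pi)^{-n}|\Omega|$. In that case \eqref{1.4}
goes back to Gesztesy, Laptev, Mitrea, and Sukhtaiev \cite{GLMS15}, and
\eqref{1.5} to Laptev \cite{La97}, following Berezin \cite{Be72} and Li and Yau
\cite{LY83}.

The only earlier proof of \eqref{1.4} in this generality that we know of is the
one in \cite{AGLMS17}, which follows the plan of \cite{GLMS15}. It identifies
the positive eigenvalues of $S_K$ with those of the buckling problem
$S^*Su=\lambda Su$, passes by a variational principle to the negative
eigenvalues of the operator $S^*S-\lambda S$, estimates a Riesz mean of that
operator, and minimizes over a free parameter. Before this can begin, a good
deal has to be established about domains, strict positivity, and compactness.

We work with the spectral subspaces in \eqref{1.1} instead. Each
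$f\in\dom(S_K)$ has the form $f=u+h$ with $u\in\dom(S)$ and $h\in\ker(S^*)$.
Dropping $h$ changes neither $\|S_Kf\|^2$ nor $(f,S_Kf)$, so it turns
$\ran E_{S_K}((0,\lambda))$ into a subspace of $\dom(S)$ on which
$\|Su\|^2\leq\lambda(u,Su)$. By Bessel's inequality, such a subspace has
dimension at most $M|B|$, where $B$ is \emph{the ball centered at the origin on
which $|\xi|^{4m}-\lambda|\xi|^{2m}$ has mean zero}. This is \eqref{1.4}. The
ball on which $|\xi|^{2m}-\lambda$ has mean zero gives \eqref{1.5}. Since no
eigenfunctions on $\Omega$ are used, discreteness of the spectra and strict
positivity of $S$ come out as consequences. The use of Bessel's inequality is
the classical one from \cite{LY83}; Remarks \ref{r4.3} and \ref{r4.4} say in
detail what is borrowed and what has been eliminated.

Section \ref{s2} recalls the construction of $S_F$ and $S_K$, which is all the
extension theory we quote, and produces the subspace just described. Section
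\ref{s3} states the hypotheses and turns $S$ into a multiplication. The bounds
\eqref{1.4} and \eqref{1.5} are proved in Section \ref{s4}. Section \ref{s5},
which is not needed for their proof, illustrates the method by lowering the
constant in \eqref{1.4}.

Finally, some notation. Scalar products are linear in the second entry,
$\dotplus$ is a direct sum, and $E_T(\dott)$ is the spectral measure of a
self-adjoint operator $T$. Subspaces need not be closed, and dimensions take
values in $\{0,1,2,\dots,\infty\}$. We write $|B|$ for the Lebesgue measure of
$B\subset\bbR^n$, and $v_n=\pi^{n/2}/\Gamma((n+2)/2)$ for that of the unit ball.
As usual, $W_0^{2m,2}(\Omega)$ is the closure of $C_0^\infty(\Omega)$ in
$W^{2m,2}(\Omega)$.

\section{Basic Facts on the Two Extensions}\label{s2}

The following classical descriptions often serve as the definitions of $S_F$
and $S_K$. See \cite[Sect.~VI.2.3]{Ka80} for $(i)$, and \cite{Kr47} or
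\cite{AS80} for $(ii)$.

\begin{theorem}[Friedrichs, von Neumann, Krein]\label{t2.1}
Let $S$ be a densely defined, closed, nonnegative operator in a complex Hilbert
space $\cH$.\\
$(i)$ The form $u\mapsto(u,Su)$ on $\dom(S)$ is closable, and $S_F$ is the
self-adjoint operator associated with its closure.\\
$(ii)$ If $S\geq\varepsilon I$ for some $\varepsilon>0$, then
$\dom(S_K)=\dom(S)\dotplus\ker(S^*)$, and $S_K(u+h)=Su$ for $u\in\dom(S)$,
$h\in\ker(S^*)$.
\end{theorem}

\begin{lemma}\label{l2.2}
Let $S$ be as in Theorem \ref{t2.1}\,$(ii)$ and let $\lambda>0$. Then there is a
subspace $\cV\subseteq\dom(S)$ of dimension $N(\lambda;S_K)$ such that
\begin{equation}\label{2.1}
\|Su\|^2\leq\lambda(u,Su),\quad u\in\cV.
\end{equation}
\end{lemma}

\begin{proof}
The space $\cE:=\ran E_{S_K}((0,\lambda))$ lies in $\dom(S_K)$. Decompose
$f\in\cE$ as $f=u+h$ according to Theorem \ref{t2.1}\,$(ii)$, and let $\cV$ be
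the image of $\cE$ under the linear map $f\mapsto u$. This map is injective,
because $u=0$ implies $f\in\cE\cap\ker(S_K)=\{0\}$. The spectral theorem and
$h\perp\ran(S)$ give
\[
\|Su\|^2=\|S_Kf\|^2\leq\lambda(f,S_Kf)=\lambda(u+h,Su)=\lambda(u,Su).\qedhere
\]
\end{proof}

\section{Preliminaries on the Differential Operators}\label{s3}

Our assumptions are those of \cite[Hypotheses 3.1 and 4.1]{AGLMS17}.

\begin{hypothesis}\label{h3.1}
Let $m,n\in\bbN$, and let $\Omega\subset\bbR^n$ be nonempty, open, and
bounded.\\
$(i)$ The coefficients in \eqref{1.2} are real-valued, with
\[
a_{j,k}\in C^{2m-1}(\bbR^n),\quad b_j\in W^{2m-1,\infty}(\bbR^n),\quad
0\leq q\in W^{2m-2,\infty}(\bbR^n).
\]
The matrix $a=(a_{j,k})$ is symmetric, uniformly positive definite, and equal to
the identity outside a ball containing $\overline\Omega$.\\
$(ii)$ There is a function $\phi\colon\bbR^n\times\bbR^n\to\bbC$ such that the map
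\begin{equation}\label{3.1}
(\bbF f)(\xi):=(2\pi)^{-n/2}\int_{\bbR^n}f(x)\overline{\phi(x,\xi)}\,d^nx,
\end{equation}
defined for compactly supported $f\in L^2(\bbR^n)$, extends to a unitary
operator in $L^2(\bbR^n)$. This operator carries $\tau_2$, with domain
$W^{2,2}(\bbR^n)$, into multiplication by $|\xi|^2$ on its maximal domain. In
particular,
\begin{equation}\label{3.2}
\bbF\tau_2f=|\xi|^2\,\bbF f,\quad f\in W^{2,2}(\bbR^n).
\end{equation}
$(iii)$ The number $M$ in \eqref{1.3} is finite.
\end{hypothesis}

Define the operator $A$ in $L^2(\Omega)$ by
\begin{equation}\label{3.3}
Au:=\tau_{2m}u,\quad u\in\dom(A):=W_0^{2m,2}(\Omega).
\end{equation}
With $\wti u$ denoting the extension of $u$ by zero to $\bbR^n$, we set
\begin{equation}\label{3.4}
Ju:=\bbF\wti u,\quad u\in L^2(\Omega),\qquad p(\xi):=|\xi|^{2m},\quad\xi\in\bbR^n.
\end{equation}
Thus $J\colon L^2(\Omega)\to L^2(\bbR^n)$ is an isometry.

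\begin{lemma}\label{l3.2}
Assume Hypothesis \ref{h3.1}. Then $A$ is symmetric and nonnegative, and its
closure $S:=\overline A$ satisfies
\begin{align}
JSu&=p\,Ju,&&u\in\dom(S),\label{3.5}\\
(u,S_Fu)&=\int_{\bbR^n}p\,|Ju|^2\,d^n\xi,&&u\in\dom(S_F).\label{3.6}
\end{align}
\end{lemma}

\begin{proof}
When expanded, $\tau_2$ has coefficients in $W^{2m-2,\infty}(\bbR^n)$. By the
product rule, it maps $W^{j+2,2}(\bbR^n)$ into $W^{j,2}(\bbR^n)$ for
$0\leq j\leq2m-2$, and $\tau_{2m}$ has bounded coefficients. Let $u\in\dom(A)$.
Approximation by functions in $C_0^\infty(\Omega)$ shows that
$\wti u\in W^{2m,2}(\bbR^n)$ and $\wti{Au}=\tau_2^{\,m}\wti u$. Applying
\eqref{3.2} $m$ times gives $JAu=p\,Ju$. Since $J$ is an isometry and $p\geq0$,
the operator $A$ is symmetric and nonnegative. Since multiplication by $p$ is
closed, \eqref{3.5} follows.

Likewise $p^{1/2}J$ is closed on its natural domain, so
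$u\mapsto\|p^{1/2}Ju\|^2$ is a closed form. By \eqref{3.5} it extends the form
$u\mapsto(u,Su)$, and hence also the closure of that form. Theorem
\ref{t2.1}\,$(i)$ now gives \eqref{3.6}.
\end{proof}

A symmetric operator has the same self-adjoint extensions as its closure.
Therefore $S_K$ and $S_F$ are precisely the operators called
$A_{K,\Omega,2m}(a,b,q)$ and $A_{F,\Omega,2m}(a,b,q)$ in \cite{AGLMS17}. (It is
shown there that $A$ is already closed. We do not need this.)

\section{Upper Bounds for the Two Eigenvalue Counting Functions}\label{s4}

Both bounds come from the following form of the Li--Yau argument.

\begin{lemma}\label{l4.1}
Assume Hypothesis \ref{h3.1}. Let $B\subset\bbR^n$ be a ball, let $c>0$, and let
$g$ be a real-valued measurable function on $\bbR^n$, bounded on $B$, with
\begin{equation}\label{4.1}
g\leq c\ \text{ a.e.\ on }B,\qquad
g\geq c\ \text{ a.e.\ on }\bbR^n\setminus B,\qquad
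\int_Bg\,d^n\xi\geq0.
\end{equation}
Let $\cV\subseteq L^2(\Omega)$ be a subspace such that $g|Ju|^2$ is integrable and
$\int_{\bbR^n}g|Ju|^2\,d^n\xi\leq0$ for every $u\in\cV$. Then
$\dim\cV\leq M|B|$.
\end{lemma}

\begin{proof}
Take any orthonormal $u_1,\dots,u_N\in\cV$ and set $\rho:=\sum_{j=1}^N|Ju_j|^2$.
Then $\int\rho=N$ and $\int g\rho\leq0$. By \eqref{3.1} and Bessel's inequality,
\[
0\leq\rho(\xi)=(2\pi)^{-n}\sum_{j=1}^N
\big|(\phi(\dott,\xi),u_j)_{L^2(\Omega)}\big|^2\leq M
\quad\text{for a.e.\ }\xi\in\bbR^n.
\]
Together with \eqref{4.1}, this gives
\[
cN\leq\int_{\bbR^n}(c-g)\rho\,d^n\xi\leq M\int_B(c-g)\,d^n\xi\leq cM|B|.\qedhere
\]
\end{proof}

\begin{theorem}\label{t4.2}
Assume Hypothesis \ref{h3.1}. Then \eqref{1.4} and \eqref{1.5} hold for all
$\lambda>0$. Moreover, $S$ is strictly positive, and the spectrum of $S_F$ and
the nonzero spectrum of $S_K$ consist of eigenvalues of finite multiplicity with
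no finite accumulation point.
\end{theorem}

\begin{proof}
For $T>0$, the ball $B(T):=\{\xi\in\bbR^n\,|\,p(\xi)<T\}$ has volume
$v_nT^{n/(2m)}$, and in polar coordinates one sees that the mean of $p^j$ over
$B(T)$ is $nT^j/(n+2mj)$. Thus, for $k\in\{0,1\}$,
\begin{equation}\label{4.2}
g_k:=p^k(p-\lambda)\ \text{ has mean zero on }B(T_k),\ \text{ where }\
T_k:=\bigg(1+\frac{2m}{n+2mk}\bigg)\lambda.
\end{equation}
The function $t\mapsto t^k(t-\lambda)$ is nonpositive on $[0,\lambda]$ and
increasing on $[\lambda,\infty)$. Hence \eqref{4.1} holds with $g=g_k$,
$B=B(T_k)$, and $c=T_k^k(T_k-\lambda)>0$.

\smallskip
\emph{The Friedrichs extension.} For $u\in\ran E_{S_F}([0,\lambda))$, formula
\eqref{3.6} gives
\[
\int_{\bbR^n}g_0|Ju|^2\,d^n\xi=(u,S_Fu)-\lambda\|u\|^2\leq0.
\]
By Lemma \ref{l4.1}, $N(\lambda;S_F)\leq M|B(T_0)|$, which is \eqref{1.5}.

\smallskip
\emph{The Krein--von Neumann extension.} For small $\varepsilon>0$, the bound
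just proved gives $N(\varepsilon;S_F)<1$. This means that
$S_F\geq\varepsilon I$, and so $S\geq\varepsilon I$. We may therefore take $\cV$
as in Lemma \ref{l2.2}. For $u\in\cV$, both $Ju$ and $p\,Ju$ lie in
$L^2(\bbR^n)$, and \eqref{3.5} and \eqref{2.1} give
\begin{equation}\label{4.3}
\int_{\bbR^n}g_1|Ju|^2\,d^n\xi=\|Su\|^2-\lambda(u,Su)\leq0.
\end{equation}
By Lemma \ref{l4.1}, $N(\lambda;S_K)=\dim\cV\leq M|B(T_1)|$, which is
\eqref{1.4}.

The assertions about the spectra follow because the dimensions in \eqref{1.1}
are finite for every $\lambda>0$.
\end{proof}

\begin{remark}\label{r4.3}
We record where the ingredients come from.\\
$(i)$ Bounding $\rho$ by Bessel's inequality and comparing it with a multiple of
the indicator function of a ball is the method of Li and Yau \cite{LY83}. The
comparison is an instance of the bathtub principle \cite[Theorem 1.14]{LL01}.
The same mechanism, in the Riesz mean form of \cite{Be72} and \cite{La97}, is at
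work in \cite{GLMS15} and \cite{AGLMS17}. In fact, the positive part of $c-g_1$
is the integrand used in those two papers, at the parameter value that their
minimization selects.\\
$(ii)$ The map $f\mapsto u$ in Lemma \ref{l2.2} equals $S_F^{-1}S_K$. On
eigenvectors it is the correspondence with the buckling problem found by Grubb
\cite{Gr83} and put in abstract form in \cite{AGMST10}. We need only its
injectivity and the inequality \eqref{2.1}.\\
$(iii)$ For $\tau_2=-\Delta$ and $m=1$, the Li--Yau method was applied to the
buckling problem by Levine and Protter \cite{LP85}; see Buoso, Luzzini,
Provenzano, and Stubbe \cite{BLPS21} for a corrected proof. There the gradients
of the eigenfunctions are taken orthonormal. The resulting bound on eigenvalue
sums yields the factor in \eqref{1.5}, not the smaller one in \eqref{1.4}.\\
$(iv)$ For the Dirichlet Laplacian, the constant in \eqref{1.5} has recently been
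improved by Wang and Xie \cite{WX26a}, \cite{WX26b} and, in the plane, by Speciel
\cite{Sp26}. In view of the inequality $N(\lambda;S_K)\leq N(\lambda;S_F)$ from
\cite{AS80}, Speciel's result gives another proof of \eqref{1.4} when
$\tau_2=-\Delta$, $n=2$, and $m=1$. These results do not cover variable
coefficients. \hfill$\diamond$
\end{remark}

\begin{remark}\label{r4.4}
Four changes account for the difference from the proof in \cite{AGLMS17}.\\
$(i)$ Lemma \ref{l4.1} is applied directly to the subspace of Lemma \ref{l2.2}.
This eliminates the buckling operator and its unitary equivalence to the inverse
of the reduced Krein--von Neumann operator, the variational principle, and the
operator $S^*S-\lambda S$ with its perturbation theory. As no eigenbasis is
needed, neither is a compact Sobolev embedding.\\
$(ii)$ The identities \eqref{3.5} and \eqref{3.6} are obtained by taking closures,
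without identifying any domain. This eliminates elliptic regularity, the
equivalence of graph norms with Sobolev norms, and interpolation.\\
$(iii)$ Strict positivity is read off from \eqref{1.5}. This eliminates the
diamagnetic inequality and an induction on $m$.\\
$(iv)$ Each constant is fixed by the linear equation for $T_k$ behind
\eqref{4.2}. This eliminates both minimization problems, one of which is the
subject of \cite[Appendix A]{AGLMS17}. \hfill$\diamond$
\end{remark}

\section{An Illustration: Lowering the Constant}\label{s5}

Lemma \ref{l4.1} accepts any subspace of $L^2(\Omega)$, so we are free to replace
$\cV$ by $(S-z\lambda I)\cV$. (In a similar spirit, Bessel's inequality is
applied to gradients of eigenfunctions in \cite{LP85}, \cite{BLPS21}, and
\cite{WX26a}.) Put
\[
d:=\frac{n}{2m},\qquad\kappa:=1+\frac{2m}{2m+n}=\frac{d+2}{d+1},\qquad
\gamma_z(t):=\frac{t(t-1)}{(t-z)^2},
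\]
so that \eqref{1.4} reads $N(\lambda;S_K)\leq Mv_n(\kappa\lambda)^d$.

\begin{theorem}\label{t5.1}
Assume Hypothesis \ref{h3.1}, and suppose that $1<\theta<z$ satisfy
\begin{equation}\label{5.1}
\gamma_z(\theta)\leq1,\qquad\int_0^\theta\gamma_z(t)\,t^{d-1}\,dt\geq0.
\end{equation}
Then $N(\lambda;S_K)\leq Mv_n(\theta\lambda)^d$ for all $\lambda>0$. For every
$d>0$ there is such a pair $\theta,z$ with $\theta<\kappa$.
\end{theorem}

\begin{proof}
The function $\gamma_z$ is nonpositive on $[0,1]$, increasing on $[1,z)$, and
greater than $1$ on $(z,\infty)$. By \eqref{5.1}, the function
$g:=\gamma_z(p/\lambda)$, defined almost everywhere, thus satisfies \eqref{4.1}
with $B=B(\theta\lambda)$ and $c=\gamma_z(\theta)>0$. Let $\cV$ be as in Lemma
\ref{l2.2}. For $u\in\cV$ and $w:=(S-z\lambda I)u\in L^2(\Omega)$, we have
$Jw=(p-z\lambda)Ju$. Since $p\neq z\lambda$ a.e., the map $u\mapsto w$ is
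injective, and $g|Jw|^2=g_1|Ju|^2$ a.e. By \eqref{4.3}, Lemma \ref{l4.1} applies
to $(S-z\lambda I)\cV$ and gives the bound.

For the last claim take $z=4$. Since $1<\kappa<2$, we have
$\gamma_4(\kappa)<\gamma_4(2)=1/2$. Also, $\gamma_4(t)>t(t-1)/9$ for
$t\in(0,4)\setminus\{1\}$, while $\int_0^\kappa t(t-1)t^{d-1}\,dt=0$. So both
inequalities in \eqref{5.1} are strict at $\theta=\kappa$, and by continuity they
hold for some $\theta\in(1,\kappa)$.
\end{proof}

\begin{example}\label{e5.2}
Let $n=2m$, so that $d=1$ and $\kappa=3/2$. One may take $z=2$ and $\theta=4/3$,
because $\gamma_2(4/3)=1$ and $\int_0^{4/3}\gamma_2(t)\,dt=10/3-3\ln3>0$. For the
Krein Laplacian on a bounded open set $\Omega\subset\bbR^2$ this gives
\[
N(\lambda;S_K)\leq\frac{|\Omega|\lambda}{3\pi},\quad\lambda>0,
\]
whereas the right-hand side of \eqref{1.4} equals $3|\Omega|\lambda/(8\pi)$.
\end{example}

We do not claim that the constants of this section are optimal.

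\end{document}
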